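\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Linear versions of the theorems of Pollard and of Dias da Silva--Hamidoune}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove linear analogues, for subspaces of a field extension, of Pollard's theorem and of the Dias da Silva--Hamidoune theorem, which settled the Erd\H{o}s--Heilbronn conjecture. Let $K\subset L$ be a cyclic extension of prime degree $p$ with generator $\theta$, and let $A,B\subset L$ be $K$-subspaces of dimensions $r,s$. For $t\le r,s$, the vectors $(ab,a\theta(b),\ldots,a\theta^{t-1}(b))$ span a space of dimension at least $t\min(p,r+s-t)$. For $h\le r$, the Moore determinants of $h$ elements of $A$ span a space of dimension at least $\min(p,h(r-h)+1)$. These bounds are sharp, they hold over every base field, and they contain the classical theorems. They extend to all commutative extensions with the linear matching property in which $K$ is the field of constants of an endomorphism or of a derivation. The proofs combine a base change of degree prime to $p$ with intersection theory.
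\end{abstract}

\section{Introduction}

All fields in this paper are commutative.

Let $p$ be a prime and let $S,T$ be nonempty subsets of $\mathbb{Z}/p\mathbb{Z}$. The Cauchy--Davenport inequality $|S+T|\ge\min(p,|S|+|T|-1)$ has two classical refinements. The first one, due to Pollard \cite{Pol}, takes into account the number $\nu(c)$ of pairs $(u,v)\in S\times T$ with $u+v=c$.

\begin{theorem}
\label{setPol}For $1\le t\le\min(|S|,|T|)$, one has
\[
\sum_{c}\min(t,\nu(c))\ \ge\ t\min(p,|S|+|T|-t).
\]
\end{theorem}

The second one concerns sums of distinct elements. Dias da Silva and Hamidoune \cite{DH} proved that a set of $k$ residues has at least $\min(p,h(k-h)+1)$ sums of $h$ distinct elements. The case $h=2$ is the Erd\H{o}s--Heilbronn conjecture. The following more general form was obtained by Alon, Nathanson and Ruzsa \cite{ANR} with the polynomial method.

\begin{theorem}
\label{setANR}Let $S_1,\ldots,S_h$ be nonempty subsets of $\mathbb{Z}/p\mathbb{Z}$ of pairwise distinct cardinalities $k_1,\ldots,k_h$. The sums $u_1+\cdots+u_h$, with the $u_i\in S_i$ pairwise distinct, take at least $\min\big(p,\sum_ik_i-\binom{h+1}{2}+1\big)$ values.
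\end{theorem}

Much of additive number theory now has a linear counterpart, in which finite sets become finite-dimensional $K$-subspaces of an extension $L$ of $K$, and sumsets become spans of products. This is so for the theorems of Kneser \cite{HLX,BSZ2}, of Kemperman and Olson \cite{EL1}, of Pl\"unnecke \cite{Lec} and of Vosper \cite{BSZ1}, and for Freiman's $3k-4$ theorem in function fields \cite{CZ}. Eliahou and Lecouvey \cite{EL2} used such results to determine the extensions with the \emph{linear matching property}. These extensions play the role of the torsion-free groups and of the groups of prime order.

As far as we know, Theorems~\ref{setPol} and \ref{setANR} are missing from this list. Even their formulation needs care, since a subspace has no preferred basis in which to count representations or to select distinct elements. For instance, let $e_1,\ldots,e_k$ be the Lagrange basis of the polynomials of degree less than $k$, relative to $k$ points. The products $e_ie_j$ with $i\ne j$ vanish at all these points. They therefore span at most $k-1$ dimensions, instead of the expected $2k-3$.

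We show here that both theorems have sharp linear versions, once the extension is equipped with an endomorphism or a derivation whose constants are $K$. The main case is that of an extension of prime degree, such as $\mathbb{F}_q\subset\mathbb{F}_{q^p}$. It is also the case which contains the classical statements.

Our method has several precedents. Over an algebraically closed field, the idea of bounding a span by the dimension of a projective variety goes back to Hopf \cite{Hopf}. It appears for rank-metric codes in \cite{Roth} and for Wronskians in \cite{EH}. For transcendental extensions our results are variations on this idea. It does not apply directly to finite extensions, which acquire zero divisors over the algebraic closure. We therefore enlarge $K$ only by extensions of degree prime to $p$, and count points modulo $p$, as Behrend \cite{Beh} did for real closed fields and Pfister \cite{Pfi} for $p$-fields. The relevant intersection numbers turn out to be prime to $p$ throughout the range needed for the sharp bounds.

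The results are stated in Section~\ref{defs}. Section~\ref{base} deals with the base change, and Section~\ref{tools} with the tools from intersection theory. The main theorems and some refinements are proved in Section~\ref{proofs}. The last section applies them to operators mapping one subspace into another.

\section{Definitions and main results}
\label{defs}

Let $K\subsetneq L$ be a field extension. All subspaces of $L$ considered below are finite-dimensional over $K$, and $\langle X\rangle$ denotes the $K$-span of $X$. By \cite{EL2}, the extension has the linear matching property if and only if there is no field $M$ with $K\subsetneq M\subsetneq L$ and $[M:K]<\infty$. The reader may take this as a definition.

\begin{definition}
An admissible operator for $K\subset L$ is a map $\theta:L\to L$ which is either a field endomorphism with fixed field $K$, or a derivation with kernel $K$.
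\end{definition}

Such an operator is $K$-linear. Examples are a generator of the Galois group of a cyclic extension, the map $x\mapsto x^q$ on any extension of $\mathbb{F}_q$, and the derivation $d/dx$ for $\mathbb{C}\subset\mathbb{C}(x)$ or for $\mathbb{F}_p(x^p)\subset\mathbb{F}_p(x)$.

\begin{definition}
Let $\theta$ be admissible. For subspaces $A,B$ of $L$ and $t\ge1$, set
\[
\langle AB\rangle_t=\big\langle\,(ab,\ a\theta(b),\ \ldots,\ a\theta^{t-1}(b))\ \big|\ a\in A,\ b\in B\,\big\rangle\ \subset\ L^t .
\]
For $a_1,\ldots,a_h\in L$, set
\[
\Delta(a_1,\ldots,a_h)=\det\big(\theta^{i-1}(a_j)\big)_{1\le i,j\le h}.
\]
For subspaces $A_1,\ldots,A_h$, let $\Delta(A_1,\ldots,A_h)$ be the $K$-span of these determinants, with $a_i\in A_i$ for all $i$.
\end{definition}

Thus $\langle AB\rangle_1$ is the usual product space, and $\Delta$ is a Moore determinant or a Wronskian. Here are our two main results.

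\begin{theorem}
\label{linPol}Let $K\subset L$ have the linear matching property and an admissible operator, and let $p=[L:K]\le\infty$. For all subspaces $A,B$ of $L$ and all $1\le t\le\min(\dim A,\dim B)$, one has
\[
\dim\langle AB\rangle_t\ \ge\ t\min(p,\ \dim A+\dim B-t).
\]
\end{theorem}

\begin{theorem}
\label{linANR}Under the same hypotheses on $K\subset L$, let $A_1,\ldots,A_h$ be nonzero subspaces of $L$ of pairwise distinct dimensions $k_1,\ldots,k_h$. Then
\[
\dim\Delta(A_1,\ldots,A_h)\ \ge\ \min\Big(p,\ \sum_{i=1}^hk_i-\binom{h+1}{2}+1\Big).
\]
\end{theorem}

Choosing subspaces $A_i\subset A$ of dimension $k-h+i$, we obtain the linear Dias da Silva--Hamidoune theorem.

\begin{corollary}
\label{linDH}Under the same hypotheses, let $\dim A=k$ and $1\le h\le k$. The determinants $\Delta(a_1,\ldots,a_h)$ with $a_1,\ldots,a_h\in A$ span a space of dimension at least $\min(p,\ h(k-h)+1)$.
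\end{corollary}

The linear matching property is also necessary for Theorem~\ref{linPol}. Indeed, a proper intermediate field $M\ne K$ of finite degree violates the inequality for $A=B=M$ and $t=1$.

Let us check that the classical theorems are special cases. Take $K=\mathbb{C}(x^p)$, $L=\mathbb{C}(x)$ and $\theta(x)=\omega x$, where $\omega$ is a primitive $p$-th root of unity. To a subset $S$ of $\mathbb{Z}/p\mathbb{Z}$, attach the subspace $A_S=\langle x^u\mid u\in S\rangle$, of dimension $|S|$. Then
\[
\langle A_SA_T\rangle_t=\bigoplus_{c}\ x^c\,\big\langle\,(1,\omega^v,\ldots,\omega^{(t-1)v})\ \big|\ v\in T\cap(c-S)\,\big\rangle .
\]
By Vandermonde's formula, this space has dimension $\sum_c\min(t,\nu(c))$. The same formula gives
\[
\Delta(x^{u_1},\ldots,x^{u_h})=x^{u_1+\cdots+u_h}\prod_{i<j}(\omega^{u_j}-\omega^{u_i}),
\]
so that $\dim\Delta(A_{S_1},\ldots,A_{S_h})$ is the number of sums of distinct elements. Hence Theorems~\ref{linPol} and \ref{linANR} imply Theorems~\ref{setPol} and \ref{setANR}. Taking intervals starting at $0$ shows that both bounds are attained, for all values of the parameters.

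\section{A change of base field}
\label{base}

We first recall the classical criterion of Wronski and Moore.

\begin{lemma}
\label{Moore}Let $\theta$ be admissible for $K\subset L$. Then $\Delta(a_1,\ldots,a_h)\ne0$ if and only if $a_1,\ldots,a_h$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
Since $\theta$ is $K$-linear, $\Delta$ vanishes on dependent families. For the converse we use induction on $h$, the case $h=1$ being clear. Let $a_1,\ldots,a_h$ be independent, so that $\delta=\Delta(a_1,\ldots,a_{h-1})\ne0$. If $\Delta(a_1,\ldots,a_h)=0$, there exist $\lambda_j\in L$ such that
\[
\theta^i(a_h)=\sum_{j<h}\lambda_j\theta^i(a_j)\qquad(0\le i\le h-1).
\]
For $i\le h-2$, apply $\theta$ to equation $i$ and subtract equation $i+1$. According as $\theta$ is an endomorphism or a derivation, we get
\[
\sum_{j<h}(\theta(\lambda_j)-\lambda_j)\,\theta^{i+1}(a_j)=0\qquad\text{or}\qquad\sum_{j<h}\theta(\lambda_j)\,\theta^i(a_j)=0 .
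\]
These systems have the nonzero determinants $\theta(\delta)$ and $\delta$. Thus all $\lambda_j$ lie in $K$, and equation $0$ contradicts independence.
\end{proof}

The \emph{rank} of a tensor in $A\otimes_KB$ is the least number of terms $a\otimes b$ of which it is the sum. The next lemma is the property underlying the codes of Delsarte and Gabidulin \cite{Del,Gab}.

\begin{lemma}
\label{rank}Let $\theta$ be admissible, and let $\mu_t:A\otimes_KB\to L^t$ be the linear map sending $a\otimes b$ to $(a\theta^i(b))_{0\le i<t}$. The kernel of $\mu_t$ contains no nonzero tensor of rank at most $t$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{j=1}^{\rho}a_j\otimes b_j$ lies in the kernel and has rank $\rho$, with $1\le\rho\le t$. The $b_j$ are then independent, and $\sum_ja_j\theta^i(b_j)=0$ for $0\le i<\rho$. By Lemma~\ref{Moore}, all $a_j$ vanish, a contradiction.
\end{proof}

\begin{definition}
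Let $p$ be a prime. A field $F$ is $p$-closed if every proper finite extension of $F$ has degree divisible by $p$. We call $F$ $\infty$-closed if it is algebraically closed, and we call an integer prime to $\infty$ if it is nonzero.
\end{definition}

A finite field has extensions of every degree, so a $p$-closed field is infinite.

\begin{lemma}
\label{closure}Let $K\subset L$ have prime degree $p$. There is a $p$-closed algebraic extension $F$ of $K$ such that $L\otimes_KF$ is a field.
\end{lemma}

\begin{proof}
In an algebraic closure $\overline K$, consider the extensions of $K$ all of whose finite subextensions have degree prime to $p$. Let $F$ be a maximal one, as given by Zorn's lemma.

Let $F'$ be an extension of $F$ in $\overline K$, of finite degree $n$ prime to $p$. Fix a basis of $F'$ over $F$ containing $1$. Its structure constants, together with the coordinates of any finitely many elements of $F'$, lie in a finite subextension $K_1$ of $F$. These elements thus lie in an extension of $K_1$ of degree $n$, whose degree over $K$ is prime to $p$. By maximality $F'=F$, so $F$ is $p$-closed.

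Finally, $L\otimes_KF$ is the union of the rings $L\otimes_KK_1$, where $K_1$ runs over the finite subextensions of $F$. Each of them is a field, because the two degrees are coprime.
\end{proof}

\begin{proposition}
\label{reduction}Let $K\subset L$ have the linear matching property and an admissible operator $\theta$. Then $p=[L:K]$ is a prime or $\infty$. Moreover, there is a $p$-closed extension $F$ of $K$ such that $L\otimes_KF$ is a field and $\theta\otimes1$ is admissible for $F\subset L\otimes_KF$.
\end{proposition}

\begin{proof}
Suppose first that some $x\in L\setminus K$ is algebraic over $K$. Then $L=K(x)$. If $\theta$ is an endomorphism, it is an automorphism of finite order with fixed field $K$. The extension is then cyclic without intermediate fields, hence of prime degree. If $\theta$ is a derivation, then $\theta(x)\ne0$ shows that $x$ is inseparable. The characteristic is then a prime $\ell$, and $\theta(x^\ell)=0$ gives $[L:K]=\ell$. In both cases we take $F$ from Lemma~\ref{closure}.

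Suppose now that $K$ is algebraically closed in $L$, so that $p=\infty$. We claim that $L$ is separable over $K$. We may assume that the characteristic is $\ell>0$. Then $\theta$ is an endomorphism, since a derivation would force $L^\ell\subset K$. Therefore
\[
\Delta(a_1^\ell,\ldots,a_h^\ell)=\Delta(a_1,\ldots,a_h)^\ell .
\]
By Lemma~\ref{Moore}, the $\ell$-th powers of independent elements are independent, which is MacLane's criterion for separability. The extension is thus regular, and $L\otimes_K\overline K$ is a field. We take $F=\overline K$.

In all cases, the kernels of $\theta-1$ and of $\theta$ commute with extension of scalars, so $\theta\otimes1$ is admissible.
\end{proof}

The spaces $\langle AB\rangle_t$ and $\Delta(A_1,\ldots,A_h)$ are images of linear maps defined on tensor products. Their dimensions do not change when $K,L,A,\ldots$ are replaced by $F,L\otimes_KF,A\otimes_KF,\ldots$ We may therefore prove the main theorems over a $p$-closed base field.

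\section{Tools from intersection theory}
\label{tools}

In this section $F$ is a $p$-closed field, where $p$ is a prime or $\infty$. We use cycles and Chern classes over $F$ as in \cite[Chapters 1--3]{Ful}, and $\mathbb{P}(V)$ denotes the space of lines in $V$. Everything rests on the following observation: \emph{a zero-cycle of degree prime to $p$ has an $F$-rational point in its support.} Indeed, every other closed point has degree divisible by $p$.

\subsection{Finding rational points}

\begin{lemma}
\label{cut}Let $X$ be a projective $F$-scheme of pure dimension $n$. Let $s_1,\ldots,s_m$, with $m\le n$, be sections of a line bundle $\mathcal{L}$ on $X$, possibly zero. The class $c_1(\mathcal{L})^m\cap[X]$ is represented by a cycle of dimension $n-m$ supported on the common zeros of the $s_i$.
\end{lemma}

\begin{proof}
We cut by one section $s$ at a time. Let $Y$ be a component of the cycle obtained so far. If $s$ does not vanish identically on $Y$, replace $Y$ by the divisor of $s|_Y$. Otherwise, replace $Y$ by the divisor of any nonzero rational section of $\mathcal{L}|_Y$. Either way the new cycle represents $c_1(\mathcal{L})\cap[Y]$ and is supported on $Y\cap\{s=0\}$.
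\end{proof}

\begin{proposition}
\label{Hopf}Let $X\subset\mathbb{P}(V)$ be a closed subscheme of pure dimension $n$ and of degree prime to $p$. Let $\varphi$ be a linear map defined on $V$. If no $F$-rational point of $X$ lies in $\mathbb{P}(\ker\varphi)$, then $\varphi$ has rank at least $n+1$.
\end{proposition}

\begin{proof}
Otherwise $\ker\varphi$ is the zero set of $n$ linear forms. Lemma~\ref{cut} gives a zero-cycle of degree $\deg X$ supported on $X\cap\mathbb{P}(\ker\varphi)$, and hence a rational point there.
\end{proof}

For Theorem~\ref{linANR} we need rational points outside a given closed set.

\begin{lemma}
\label{dense}Let $Y$ be an integral projective $F$-scheme of dimension $n$. Let $\mathcal{H}_1,\ldots,\mathcal{H}_n$ be globally generated line bundles on $Y$ whose intersection number is prime to $p$. Then every nonempty open subset $U$ of $Y$ has an $F$-rational point.
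\end{lemma}

\begin{proof}
Set $Z_0=[Y]$ and $W_0=Y\setminus U$. Given $Z_{i-1}$ and $W_{i-1}$, choose a section $s_i$ of $\mathcal{H}_i$ which vanishes identically on none of their irreducible components. This is possible because each component excludes a proper subspace of sections, and $F$ is infinite. Let $Z_i$ be the divisor of $s_i$ on $Z_{i-1}$, and let $W_i=W_{i-1}\cap\{s_i=0\}$.

By induction, $\dim W_i\le n-1-i$, and the support of $Z_i$ lies in $U\cup W_i$. Thus $W_n$ is empty, and $Z_n$ is a zero-cycle in $U$ of degree prime to $p$.
\end{proof}

\subsection{The Vandermonde class}
\label{vand}

Let $A_1,\ldots,A_h$ be nonzero subspaces of a finite-dimensional $F$-space $E$. Set
\[
P=\mathbb{P}(A_1)\times\cdots\times\mathbb{P}(A_h).
\]
Let $\mathcal{O}_i(1)$ be the hyperplane bundle of the $i$-th factor, and let $H_i$ be its first Chern class. Let $D\subset P$ be the closed set of dependent families, defined by $a_1\wedge\cdots\wedge a_h=0$ in $\Lambda^hE$. Finally, set
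\[
\mathcal{V}=\prod_{i<j}(H_j-H_i)=\det\big(H_j^{\,i-1}\big)_{1\le i,j\le h}.
\]
In the polynomial method, one uses the fact that the Vandermonde polynomial vanishes when two variables are equal. The following lemma takes the place of that fact.

\begin{lemma}
\label{vanish}If $Y$ is an integral closed subscheme of $P$ contained in $D$, then $\mathcal{V}\cap[Y]=0$.
\end{lemma}

\begin{proof}
At the generic point of $Y$, the $h$ lines span a subspace of some dimension $\rho$, with $1\le\rho<h$. This defines a rational map from $Y$ to the Grassmannian of $\rho$-dimensional subspaces of $E$. Let $Y'$ be the closure of its graph, and let $\mathcal{U}$ be the tautological bundle of rank $\rho$ on $Y'$.

The line subbundle $\mathcal{O}_i(-1)$ of $E\otimes\mathcal{O}_{Y'}$ lies in $\mathcal{U}$ on a dense open set, hence everywhere, since $Y'$ is integral. Therefore $\mathcal{U}\otimes\mathcal{O}_i(1)$ has a nowhere vanishing section, and its top Chern class is zero:
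\[
H_i^{\rho}+c_1(\mathcal{U})H_i^{\rho-1}+\cdots+c_\rho(\mathcal{U})=0\qquad(1\le i\le h).
\]
These relations hold in the commutative ring of Chern class operators on $Y'$, and their coefficients do not depend on $i$. They express the row of exponent $\rho$ of the matrix $(H_j^{\,i-1})$ as a combination of the preceding rows. Hence $\mathcal{V}\cap[Y']=0$. As $Y'\to Y$ is proper and birational, the projection formula concludes the proof.
\end{proof}

\subsection{Three intersection numbers}

We shall use the following known formulas, which do not depend on the field.

\begin{enumerate}
\item[(a)] Let $\dim A=r$, $\dim B=s$ and $1\le t\le\min(r,s)$. The tensors of rank at most $t$ form a subvariety of $\mathbb{P}(A\otimes B)$ of dimension $t(r+s-t)-1$ and of degree
\begin{equation}
\prod_{i=0}^{r-t-1}\frac{i!\,(s+i)!}{(t+i)!\,(s-t+i)!}.
\label{degdet}
\end{equation}
This is Giambelli's formula; see \cite[Section 14.4]{Ful} or \cite{HT}.

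\item[(b)] Let $\dim A=k$ and $2\le2t\le k$. The alternating tensors of rank at most $2t$ form a subvariety of $\mathbb{P}(\Lambda^2A)$ of dimension $t(2k-2t-1)-1$ and of degree
\begin{equation}
\prod_{1\le i\le j\le k-2t-1}\frac{2t+i+j}{i+j};
\label{degpf}
\end{equation}
see \cite{HT,GK}.

\item[(c)] In the notation of Section~\ref{vand}, let $k_i=\dim A_i$, and assume that $m=\sum_ik_i-\binom{h+1}{2}$ is nonnegative. The degree of $\mathcal{V}\,(H_1+\cdots+H_h)^m$ on $P$ is the coefficient of $\prod_iH_i^{k_i-1}$ in this polynomial. As computed in \cite{ANR}, it equals
\begin{equation}
\frac{m!}{\prod_i(k_i-1)!}\ \prod_{i<j}(k_j-k_i).
\label{degANR}
\end{equation}
\end{enumerate}

Each of these numbers is an integer. It is therefore prime to $p$ as soon as all the factors of its numerator are.

\section{Proofs of the main results}
\label{proofs}

By Proposition~\ref{reduction}, we assume in the next two subsections that $K$ is $p$-closed. All subspaces of $L$ have dimension at most $p$.

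\subsection{Proof of Theorem~\ref{linPol}}

\begin{proof}
Set $r=\dim A$ and $s=\dim B$. Suppose that $r+s-t>p$. Since $t\le p$, we can replace $A$ and $B$ by subspaces of dimension at least $t$ for which $r+s-t=p$. This does not enlarge $\langle AB\rangle_t$ and does not change the required bound. So we may assume that $r+s-t\le p$.

Let $X\subset\mathbb{P}(A\otimes B)$ be the variety of tensors of rank at most $t$. Every factorial in (\ref{degdet}) has argument at most $r+s-t-1<p$, so $\deg X$ is prime to $p$. By Lemma~\ref{rank}, no rational point of $X$ lies in $\mathbb{P}(\ker\mu_t)$. Proposition~\ref{Hopf} now gives
\[
\dim\langle AB\rangle_t=\operatorname{rank}\mu_t\ \ge\ \dim X+1=t(r+s-t),
\]
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{linANR}}

\begin{proof}
Reordering the spaces changes $\Delta$ only by a sign, so we assume $k_1<\cdots<k_h$. Set
\[
m=\sum_ik_i-\binom{h+1}{2}=\sum_i(k_i-i).
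\]
If $m\ge p$, take the first index $i$ with $k_i>i$ and replace $A_i$ by one of its hyperplanes. The dimensions remain positive and strictly increasing, and $m$ decreases by one. So we may assume that $m<p$, and we must prove that $\dim\Delta(A_1,\ldots,A_h)\ge m+1$.

Suppose not. Choose a basis of $\Delta(A_1,\ldots,A_h)$. The coordinates of $\Delta(a_1,\ldots,a_h)$ in this basis are multilinear forms. Adding zero forms if necessary, we obtain $m$ sections $s_1,\ldots,s_m$ of $\mathcal{O}_1(1)\otimes\cdots\otimes\mathcal{O}_h(1)$ on $P$. Here we use the notation of Section~\ref{vand}, with $E=A_1+\cdots+A_h$.

We have $\dim P=m+\binom h2$. By Lemma~\ref{cut}, the class $(H_1+\cdots+H_h)^m\cap[P]$ is represented by a cycle $Z$ of dimension $\binom h2$, on whose support all the $s_i$ vanish. The degree of $\mathcal{V}\cap Z$ is the number (\ref{degANR}). It is prime to $p$, because $m<p$ and $0<k_j-k_i<p$ for $i<j$. Hence $Z$ has a component $Y$ such that the degree of $\mathcal{V}\cap[Y]$ is prime to $p$.

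By Lemma~\ref{vanish}, the open set $Y\setminus D$ is nonempty. Moreover $\mathcal{V}$ is an integer combination of monomials in the $H_i$, so one of these monomials has degree prime to $p$ on $Y$. By Lemma~\ref{dense}, the set $Y\setminus D$ has a rational point.

This point is a family $(a_1,\ldots,a_h)$ with $a_i\in A_i$. It is linearly independent over $K$, since it lies outside $D$. It satisfies $\Delta(a_1,\ldots,a_h)=0$, since all the $s_i$ vanish on $Y$. This contradicts Lemma~\ref{Moore}.
\end{proof}

\subsection{Some refinements}

Caldeira and Dias da Silva \cite{CD} proved a common extension of the theorems of Pollard and of Erd\H{o}s--Heilbronn. It has the following linear version.

\begin{theorem}
\label{linCD}Let $K\subset L$ be as in Theorem~\ref{linPol}, with $\theta$ an automorphism. Let $\dim A=k$ and $2\le2t\le k$. The vectors
\[
\big(a\theta^i(b)-b\theta^i(a)\big)_{1\le i\le t}\qquad(a,b\in A)
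\]
span a subspace of $L^t$ of dimension at least $t\min(p,\ 2k-2t-1)$.
\end{theorem}

\begin{proof}
As before, we may take $K$ to be $p$-closed. If $2k-2t-1>p$, then $p$ is odd, because $k\le p$. We then replace $A$ by a subspace of dimension $t+(p+1)/2$, which is at least $2t$. So we may assume that $2k-2t-1\le p$. The factors in the numerator of (\ref{degpf}) are at most $2k-2t-2$, so this degree is prime to $p$.

Embed $\Lambda^2A$ in $A\otimes A$ by $a\wedge b\mapsto a\otimes b-b\otimes a$. For $\tau\in\Lambda^2A$ and $i\in\mathbb{Z}$, let $\tau_i$ be the image of $\tau$ under $a\otimes b\mapsto a\theta^i(b)$. The space in question is the image of $\varphi:\tau\mapsto(\tau_1,\ldots,\tau_t)$. As in the construction of Delsarte and Goethals \cite{DG}, we have
\[
\tau_0=0\qquad\text{and}\qquad\tau_{-i}=-\theta^{-i}(\tau_i).
\]
So $\varphi(\tau)=0$ implies $\tau_i=0$ for $-t\le i\le t$. The tensor $(1\otimes\theta^{-t})(\tau)$, which has the same rank as $\tau$, is then killed by $\mu_{2t}$. By Lemma~\ref{rank}, the kernel of $\varphi$ contains no nonzero tensor of rank at most $2t$. We conclude by Proposition~\ref{Hopf}.
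\end{proof}

For two different sets, K\'arolyi \cite{Kar} showed that the Erd\H{o}s--Heilbronn bound improves by one. The same holds for subspaces.

\begin{corollary}
Let $K\subset L$ be as in Theorem~\ref{linPol}, and let $A\ne B$ be nonzero subspaces of $L$. Then
\[
\dim\Delta(A,B)\ \ge\ \min(p,\ \dim A+\dim B-2).
\]
\end{corollary}

\begin{proof}
Since $\Delta$ is alternating, $\Delta(A\cap B,A+B)\subset\Delta(A,B)$. If $A\cap B\ne\{0\}$, we apply Theorem~\ref{linANR} to $A\cap B$ and $A+B$, whose dimensions are distinct and add up to $\dim A+\dim B$.

Suppose that $A\cap B=\{0\}$. We may take $K$ to be $p$-closed. Passing to nonzero subspaces, we may also assume that $r=\dim A$ and $s=\dim B$ satisfy $r+s-1\le p$, with equality if a reduction was needed. By Lemma~\ref{Moore}, the map $a\otimes b\mapsto\Delta(a,b)$ kills no tensor of rank one. Proposition~\ref{Hopf} and formula (\ref{degdet}) with $t=1$ show that its rank is at least $r+s-1$.
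\end{proof}

Finally, the linear Erd\H{o}s--Heilbronn bound does not require the extension to be normal. It applies, for example, to every number field of prime degree.

\begin{corollary}
Let $K\subset L$ be a separable extension of prime degree $p$, and let $\sigma\ne\sigma'$ be two $K$-embeddings of $L$ in $\overline K$. For any subspace $A\subset L$ of dimension $k\ge2$, one has
\[
\dim\big\langle\,\sigma(a)\sigma'(b)-\sigma(b)\sigma'(a)\ \big|\ a,b\in A\,\big\rangle\ \ge\ \min(p,\ 2k-3).
\]
\end{corollary}

\begin{proof}
Take $F\subset\overline K$ as in Lemma~\ref{closure}. The field $M=\sigma(L)F\cong L\otimes_KF$ is separable of degree $p$ over $F$. The Galois group of its normal closure is a $p$-group, since the fixed field of a Sylow $p$-subgroup has degree prime to $p$ over $F$. In a $p$-group, subgroups of index $p$ are normal. Hence $F\subset M$ is cyclic, and $\sigma'\sigma^{-1}$ extends to a generator $\theta$ of its Galois group.

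Corollary~\ref{linDH}, applied to the $F$-span of $\sigma(A)$ with $h=2$, gives the bound for the $F$-span of the given elements. The dimension of their $K$-span is at least as large.
\end{proof}

\section{Operators mapping one subspace into another}

In finite degree, Theorem~\ref{linPol} has a dual form which involves no products of subspaces. Let $K\subset L$ have prime degree $p$, with an admissible operator $\theta$. For $1\le t\le p$, let $\mathcal{D}_t$ be the space of $K$-linear maps of $L$ of the form
\[
f=\lambda_0+\lambda_1\theta+\cdots+\lambda_{t-1}\theta^{t-1}\qquad(\lambda_i\in L).
\]
By Lemma~\ref{Moore}, the map $f$ determines its coefficients, so $\dim_K\mathcal{D}_t=tp$.

\begin{theorem}
\label{oper}Let $A,C$ be subspaces of $L$ with $\dim A\ge t$ and $\dim C\le p-t$. Then
\[
\dim\{f\in\mathcal{D}_t\mid f(A)\subset C\}\ \le\ t\max(0,\ \dim C-\dim A+t).
\]
\end{theorem}

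\begin{proof}
Fix a nonzero $K$-linear form $\varepsilon$ on $L$. The pairing $\varepsilon(xy)$ on $L$ is nondegenerate, and so is the pairing $\sum_i\varepsilon(x_iy_i)$ on $L^t$. Let $B$ be the orthogonal of $C$. Then $\dim B=p-\dim C\ge t$.

The inclusion $f(A)\subset C$ means that $\sum_i\varepsilon(\lambda_i\,b\,\theta^i(a))=0$ for all $a\in A$ and $b\in B$. In other words, $(\lambda_0,\ldots,\lambda_{t-1})$ is orthogonal to $\langle BA\rangle_t$. By Theorem~\ref{linPol}, such vectors form a space of dimension at most
\[
tp-t\min(p,\ \dim A+p-\dim C-t),
\]
which is the stated bound.
\end{proof}

For $C=A$, the bound depends neither on $p$ nor on the dimension of $A$. Over finite fields it reads as follows.

\begin{corollary}
Let $p$ be a prime, and let $A$ be an $\mathbb{F}_q$-subspace of $\mathbb{F}_{q^p}$ with $t\le\dim A\le p-t$. At most $q^{t^2}$ polynomials
\[
\lambda_0X+\lambda_1X^q+\cdots+\lambda_{t-1}X^{q^{t-1}}\in\mathbb{F}_{q^p}[X]
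\]
map $A$ into itself.
\end{corollary}

\begin{remark}
Primality is needed here. In an extension of composite degree, a proper subfield $\mathbb{F}_{q^m}$ is preserved by the $q^{mt}$ polynomials with coefficients in it. We do not know whether Theorems~\ref{linPol} and \ref{linANR} hold in a cyclic extension of composite degree when $p$ is replaced by the least prime factor of the degree. Nor have we determined the cases of equality.
\end{remark}

\end{document}
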